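\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\E}{\mathbb E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\LW}{\mathsf W}
\newcommand{\LB}{\mathsf B}
\newcommand{\LR}{\mathsf R}

\begin{document}

\title[Counting hybridization networks]{Counting phylogenetic networks that are consistent with time: hybridization networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hybridization networks are the tree-child networks in which the two parents of every hybrid can be dated to the same moment. So far, they have been counted only when they have very few reticulation vertices. In this paper, we give an exact recurrence for any number of reticulation vertices and solve the asymptotic counting problem for the whole class: the number of hybridization networks with $n$ labeled leaves is asymptotic to $\gamma\, n!^2(27/4)^n\exp(3a_1(3n)^{1/3})$, where $\gamma>0$ is a constant and $a_1$ is the largest zero of the Airy function. We also find the limit law of the number of reticulation vertices. Our decomposition resembles the construction of networks from a skeleton tree by pointing, due to Fuchs, Gittenberger and Mansouri.
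\end{abstract}

\maketitle

\section{Introduction and Results}

The subject of this paper is the enumeration of \emph{hybridization networks}, also known as time-consistent or temporal tree-child networks.

A phylogenetic network describes a history in which lineages may merge as well as split. If a merger stands for a hybridization, then the two parent species must have lived at the same time, and not every network can be dated accordingly. This restriction was studied in \cite{BSS}, and its combination with the tree-child condition in \cite{CLRV}. It involves all the mergers of a network at once, which is what makes the counting problem difficult.

We first fix the terminology. A \emph{phylogenetic network} is a finite directed acyclic graph without multiple edges whose vertices are of the following kinds:
\begin{itemize}
\item[(i)] one \emph{root}, of in-degree $0$ and out-degree $1$;
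\item[(ii)] \emph{tree vertices}, of in-degree $1$ and out-degree $2$;
\item[(iii)] \emph{reticulation vertices}, of in-degree $2$ and out-degree $1$;
\item[(iv)] $n$ \emph{leaves}, of in-degree $1$ and out-degree $0$, labeled bijectively by $1,\dots,n$.
\end{itemize}
Networks are counted up to isomorphisms that preserve the labels. An edge is a \emph{reticulation edge} if it ends in a reticulation vertex, and a \emph{tree edge} otherwise. A network is \emph{tree-child} if a tree edge leaves every vertex that is not a leaf. It is \emph{time-consistent} if there is a real function $\tau$ on its vertices with $\tau(u)=\tau(v)$ for all reticulation edges $uv$ and $\tau(u)<\tau(v)$ for all tree edges $uv$. A hybridization network is a network with both properties. We write $H_n$ for the number of hybridization networks with $n$ leaves and $H_{n,k}$ for the number of those with $k$ reticulation vertices.

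Here is what is known. The asymptotic study of network classes began with McDiarmid, Semple and Welsh \cite{MSW}. For the number $TC_n$ of tree-child networks, Fuchs, Yu and Zhang \cite{FYZ} proved
\begin{equation}\label{TC}
TC_n=\Theta\left(n^{-2/3}e^{a_1(3n)^{1/3}}(12/e^2)^nn^{2n}\right),
\end{equation}
where $a_1=-2.338\ldots$ is the largest zero of the Airy function $\Ai$. This was recently refined to a full expansion in \cite{Airy}. Bienvenu, Lambert and Steel \cite{BLS} counted \emph{ranked} tree-child networks, that is, hybridization networks together with a chronological order of their $n-1$ events. There are $n!(n-1)!^2/2^{n-1}$ of them. These results place $(H_n/n!^2)^{1/n}$ between $1/2+o(1)$ and $12+o(1)$.

More is known when $k$ is small. Fuchs, Gittenberger and Mansouri \cite{FGM} counted tree-child and normal networks for fixed $k$. They did not consider time-consistency. The work closest to ours is that of Fuchs, Steel and Zhang \cite{FSZ}, who found the asymptotics of normal networks and of hybridization networks for $k=o(n^{1/3})$. Yu and Zhang \cite{YZ} reached $k=o(\sqrt n)$ for general and for normal networks. To our knowledge, no formula or recurrence for $H_{n,k}$ has been found, and even the exponential growth rate of $H_n/n!^2$ has remained open.

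We will derive a simple recurrence for $H_{n,k}$ (Corollary~\ref{cor-rec}). Our main result is the following consequence of it.

\begin{theo}\label{thm-1}
There is a constant $\gamma>0$ such that the number of hybridization networks with $n$ leaves satisfies
\[
H_n=\gamma\,n!^2\left(\frac{27}{4}\right)^ne^{3a_1(3n)^{1/3}}\left(1+\Oh(n^{-1/6})\right),\qquad(n\to\infty).
\]
\end{theo}

\begin{rem}
The constant $\gamma$ is obtained as a limit. We do not have a closed form for it.
\end{rem}

Dividing by \eqref{TC} shows how restrictive time-consistency is.

\begin{cor}
The probability that a uniformly random tree-child network with $n$ leaves is time-consistent is $\Theta\bigl(n^{5/3}(9/16)^ne^{2a_1(3n)^{1/3}}\bigr)$.
\end{cor}

A hybridization network with $n\ge2$ leaves has at most $n-2$ reticulation vertices. A typical one comes close to this bound.

\begin{theo}\label{thm-2}
Let $n-2-X_n$ be the number of reticulation vertices of a uniformly random hybridization network with $n$ leaves, and put $\mu_n=\frac13\log n$. Then $(X_n-\mu_n)/\sqrt{\mu_n}$ converges in distribution to a standard normal variable. Moreover, there is an entire function $\gamma(s)$, positive on $[0,\infty)$ and with $\gamma(1)=\gamma$, such that for every fixed $C$ and uniformly for $0\le j\le C\log n$,
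\[
H_{n,n-2-j}=\gamma\!\left(\frac{j}{\mu_n}\right)\frac{\mu_n^j}{j!}\,n^{-1/3}\,n!^2\left(\frac{27}{4}\right)^ne^{3a_1(3n)^{1/3}}\left(1+\Oh\Bigl(\frac1{\log n}\Bigr)\right).
\]
\end{theo}

For smaller $k$ we prove two further results. The first extends the range of \cite{FSZ}. For the second, put
\[
\rho(p)=\frac{p(1+p)}{(2+p)(1-p)},\qquad 0\le p<1.
\]

\begin{theo}\label{thm-3}
Let $n\to\infty$.
\begin{itemize}
\item[(a)] If $k=o(\sqrt n)$, then $H_{n,k}\sim(2n-3)!!\,(2n^2)^k/k!$.
\item[(b)] If $k/n\to\alpha\in(0,1)$, then
\[
H_{n,k}=n^{n+k}\left(\frac{(2+P)^2}{2e(1-P^2)}\Bigl(\frac{2}{e\rho(P)}\Bigr)^{\alpha}+o(1)\right)^n,
\]
where $P$ is the unique solution in $(0,1)$ of $\alpha=P-\rho(P)^{-1}\int_0^P\rho(p)\,dp$.
\end{itemize}
\end{theo}

Our method resembles the main idea of \cite{FGM}. There, one incoming edge of each reticulation vertex is deleted, which leaves a tree, and the deleted edges are then restored by pointing, that is, by differentiating a generating function. In \cite{FGM} all $2^k$ such trees are used, and the legal targets of the pointers are determined case by case. We select a single tree and an order of construction in which \emph{every} available target is legal. For this reason $k$ need not be fixed.

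The order of construction is Kahn's topological sorting \cite{Kahn}. Canonical spanning trees with pointers were used for compacted trees in \cite{GGKW}. The Airy ansatz for recurrences of the resulting type is due to Elvey Price, Fang and Wallner \cite{EFW}; see \cite{GW} for trees of higher arity. Their comparison argument gives $\Theta$-estimates. To obtain a limit, we combine the ansatz with a spectral gap, in the manner of an adiabatic theorem.

The paper is organized as follows. Section~\ref{sec-dec} contains the decomposition and the exact formulas. Theorems~\ref{thm-1} and~\ref{thm-2} are proved in Section~\ref{sec-all}, and Theorem~\ref{thm-3} in Section~\ref{sec-few}. We close with some remarks in Section~\ref{sec-con}.

\section{Decomposing Hybridization Networks}\label{sec-dec}

Consider a tree-child network with $n\ge2$ leaves and $k$ reticulation vertices. The two parents of a reticulation vertex are tree vertices, and no tree vertex has two reticulation children. Hence the vertices other than the root and the leaves fall into \emph{events} of two kinds.
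\begin{itemize}
\item A \emph{reticulation event} consists of a reticulation vertex and its two parents. Two tree edges enter it and three leave it.
\item A \emph{branching event} is one of the remaining tree vertices. One tree edge enters it and two leave it.
\end{itemize}
Counting the tree edges once by their tails and once by their heads shows that there are $n-1$ events.

Contracting every event gives a directed multigraph, the \emph{event graph}. A time function is constant on events and increases along tree edges. So the network is time-consistent if and only if the event graph has no directed cycle, where a loop counts as a cycle. Conversely, join a root, $n$ leaves and some events by tree edges so that all degrees are correct and the event graph is acyclic. The result is always a hybridization network. In particular, it has no multiple edges, because tree edges end in vertices of in-degree one.

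A tree-child network has no nontrivial automorphism. Indeed, every vertex is joined to a leaf by a path of tree edges, and an automorphism that fixes the leaf fixes this path.

We make a network \emph{plane} by ordering the two children in each branching event and the two parents in each reticulation event. This also orders the three edges that leave a reticulation event. A \emph{plane shape} is a plane hybridization network without its leaf labels. Plane shapes have no nontrivial automorphisms either, since all their vertices are reached from the root along ordered edges. Thus, if $S_{n,k}$ denotes their number,
\begin{equation}\label{plane}
2^{n-1}H_{n,k}=n!\,S_{n,k}.
\end{equation}

Next, delete one incoming edge of each reticulation vertex. By the tree-child property no new leaf appears, and we get a tree in which the $2k$ endpoints of the deleted edges are unary. As in \cite{FGM}, we color the tails green and the heads red, and call this tree a \emph{Motzkin skeleton}. Each network has $2^k$ of them.

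The following exploration singles out one skeleton of a plane shape. We keep a stack of tree edges, initially holding the root edge, and a waiting list, initially empty. While the stack is not empty, we remove its top edge $e$ and perform one of three steps.
\begin{itemize}
\item[($\LW$)] If $e$ enters a leaf, or a reticulation event whose other incoming edge has not yet been removed from the stack, append $e$ to the waiting list.
\item[($\LB$)] If $e$ enters a branching event, push the two outgoing edges of the event in their order.
\item[($\LR$)] If $e$ enters a reticulation event whose other incoming edge $e'$ is waiting, delete $e'$ from the list and push the three outgoing edges of the event in their order.
\end{itemize}
The selected skeleton is the one whose green vertices are the heads of the edges $e'$. In step $\LR$, the missing edge of the network is restored by pointing at a member of the waiting list.

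The exploration produces a word in the letters $\LW,\LB,\LR$. These letters change the stack size by $-1,+1,+2$ and the length $w$ of the list by $+1,0,-1$, respectively. Start with stack size $1$ and $w=0$. We call a word \emph{admissible} if the stack size is positive before each letter and zero after the last one, and if $w\ge1$ before each $\LR$. Its \emph{weight} is the product of a factor $1/2$ for each $\LB$ and a factor $w$ for each $\LR$, where $w$ is taken just before that letter.

\begin{prop}\label{prop-words}
The total weight of the admissible words with $k$ letters $\LR$ and $n-1-k$ letters $\LB$ equals $H_{n,k}/n!$.
\end{prop}

\begin{proof}
The exploration of a plane shape processes every event. Otherwise, by acyclicity, there would be an unprocessed event all of whose incoming edges come from the root or from processed events. All these edges are pushed and later removed from the stack, and the last removal processes the event, a contradiction. So the word is admissible and has the stated letters. For each $\LR$, we also record the position of $e'$ in the list and whether $e$ enters the first or the second parent.

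Conversely, take an admissible word and, for each $\LR$, any of the $2w$ possible records. Run the procedure, creating a new event at each $\LB$ and each $\LR$. At the end, attach a leaf to every edge that is still waiting. Every edge between two events leads from the older to the newer one, so the event graph is acyclic. The stack size plus $w$ grows by one with each event, so there are $n$ leaves. Hence we have built a plane shape, and its exploration returns the given word and records.

This bijection shows that $S_{n,k}$ is $2^{n-1}$ times the total weight. The claim now follows from \eqref{plane}.
\end{proof}

An admissible word with $n\ge2$ starts with $\LB$, and so $k\le n-2$. Put
\[
H_n(s)=\sum_{k=0}^{n-2}H_{n,k}\,s^{n-2-k},
\]
and write $[\,\cdot\,]_{\le\ell}$ for the truncation of a power series in $y$ after degree $\ell$.

\begin{cor}\label{cor-rec}
Define polynomials $G_\ell$ by
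\begin{equation}\label{rec}
G_2(y)=\frac{1+y}{2},\qquad
G_{\ell+1}(y)=\left[\frac{1}{1-y}\Bigl(\partial_y+\frac s2\Bigr)G_\ell(y)\right]_{\le\ell}.
\end{equation}
Then $H_n(s)=n!\,[y^{n-1}]G_n(y)$ for all $n\ge2$.
\end{cor}

\begin{proof}
We claim that $[y^w]G_\ell$ is the total weight of the prefixes of admissible words that have $\ell-1$ letters from $\{\LB,\LR\}$, list length $w$ and positive stack size $\ell-w$. Here $s$ marks each $\LB$ except the first. This is clear for $\ell=2$. Appending $\LR$ acts as $\partial_y$, appending $\LB$ as $s/2$, and appending any number of letters $\LW$ as $1/(1-y)$. The truncation keeps the stack size positive. This proves the claim. Finally, an admissible word is a prefix of stack size one followed by $\LW$.
\end{proof}

Thus all $H_{m,k}$ with $m\le n$ can be computed with $\Oh(n^3)$ arithmetic operations. The first values are listed in the appendix.

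\section{Counting All Hybridization Networks}\label{sec-all}

In this section we analyze \eqref{rec}. We write it as a product of operators, construct an approximate solution, and show that the true solution approaches a multiple of it.

Throughout, $s$ ranges over a fixed but arbitrary disc $|s|\le S$ in the complex plane. All estimates are uniform in $s$, and $\ell$ is assumed to be large in terms of $S$ where necessary.

\subsection{The transfer operators}

For $0\le x\le\ell-1$ put
\[
u_\ell(x)=\frac{(3/2)^x}{(27/4)^{\ell}(\ell-1)!}\,[y^{\ell-1-x}]G_\ell(y),
\]
and let $u_\ell(x)=0$ for all other integers $x$. Then
\begin{equation}\label{Hu}
H_n(s)=n!\,(n-1)!\,(27/4)^n\,u_n(0).
\end{equation}
Let $Z$ be a random variable with $\mathbb P(Z=j)=\frac4{27}(\frac23)^j$ for $j\ge-2$. We have
\begin{equation}\label{Z}
\E z^Z=\frac1{z^2(3-2z)},\qquad \E Z=0,\qquad \E Z^2=6,\qquad \E Z^3=30.
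\end{equation}

We work with square-summable sequences on $x\ge0$, extended by zero to $x<0$, and with their usual norm and inner product. Define
\[
\eps=\eps_\ell=(3\ell)^{-1/3},\qquad (Kf)(x)=\E f(x+Z),\qquad
(D_\ell f)(x)=\max\Bigl(1-\frac{x+1}{\ell},0\Bigr)f(x).
\]
Note that $1/\ell=3\eps^3$ and that $K$ is a contraction on square-summable sequences on $\mathbb Z$. Comparing coefficients in \eqref{rec} gives $u_{\ell+1}=T_\ell u_\ell$, where
\begin{equation}\label{T}
(T_\ell f)(x)=(KD_\ell f)(x)+s\eps^3(Kf)(x+1),\qquad x\ge0.
\end{equation}

\subsection{An approximate solution}

Let
\[
\Phi_0(t)=\Ai(t+a_1),\qquad \lambda_\ell=1+3a_1\eps^2+(3+s)\eps^3.
\]
Recall that $\Ai'(a_1)>0$.

\begin{lemma}\label{lem-approx}
There are real sequences $f_\ell$, not depending on $s$, with the following properties.
\begin{itemize}
\item[(a)] We have $f_\ell(x)=\Phi_0(\eps x)+\Oh(\eps e^{-\eps x})$ uniformly for $x\ge0$, and $f_\ell(0)=\frac32\Ai'(a_1)\eps+\Oh(\eps^2)$. In particular, $\|f_\ell\|^2\sim\eps^{-1}\int_0^\infty\Phi_0^2$.
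\item[(b)] $\|T_\ell f_\ell-\lambda_\ell f_{\ell+1}\|=\Oh(\eps^{7/2})$.
\item[(c)] $\|T_\ell^*f_{\ell+1}-f_\ell\|=\Oh(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=t+a_1$ and $\mathcal L=\partial_t^2-v$. The Airy equation gives
\[
\mathcal L\Phi_0=0,\quad \mathcal L\Phi_0'=\Phi_0,\quad \mathcal L(v\Phi_0)=2\Phi_0',\quad
\mathcal L(v^2\Phi_0)=2\Phi_0+4v\Phi_0',\quad \Phi_0'''=\Phi_0+v\Phi_0'.
\]
Hence the function $\Phi_1=\bigl(\frac{a_1}{6}v-\frac12v^2\bigr)\Phi_0+\frac43\Phi_0'$ satisfies
\begin{equation}\label{Phi1}
3\mathcal L\Phi_1+5\Phi_0'''+t\Phi_0'-6\Phi_0=0.
\end{equation}
For $x\ge-2$ we set $\tilde f_\ell(x)=\Phi(\eps x)+\psi_\ell(x)$, with a smooth part and a boundary layer
\begin{align*}
\Phi(t)&=\Phi_0(t)+\eps\Phi_1(t)+(d_2\eps^2+d_3\eps^3)e^{-t},\\
\psi_\ell(x)&=\bigl(b_1\eps+b_2\eps^2+(b_3+b_4x)\eps^3\bigr)(-\tfrac12)^x.
\end{align*}
Let $f_\ell$ be the restriction of $\tilde f_\ell$ to $x\ge0$. We take $b_1=\Ai'(a_1)/6$ and $b_4=-4a_1b_1/3$, and choose the other four constants so that
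\begin{equation}\label{bdry}
\tilde f_\ell(-1)=\Oh(\eps^4),\qquad \tilde f_\ell(-2)=\Oh(\eps^4).
\end{equation}
To see that this is possible, expand $\tilde f_\ell(x)$ in powers of $\eps$ for fixed $x$. The constant term is zero. The coefficient of $\eps$ is
\[
\Ai'(a_1)\Bigl(x+\frac43+\frac16\bigl(-\tfrac12\bigr)^x\Bigr),
\]
which vanishes at $x=-1$ and $x=-2$. For $i=2$ and then $i=3$, the coefficient of $\eps^i$ is $d_i+b_i(-\frac12)^x$ plus terms that are already fixed. The resulting two linear equations for $d_i$ and $b_i$ have a unique solution.

Each derivative of $\Phi_0$ and $\Phi_1$ is $\Oh(e^{-t})$ for $t\ge-2$. Together with the above expansion at $x=0$, this gives (a).

For (b), we first replace $T_\ell$ by the operator
\[
(\tilde T_\ell f)(x)=\E\bigl[\bigl(1-3\eps^3(x+Z+1)\bigr)f(x+Z)\bigr]+s\eps^3\,\E f(x+1+Z),\qquad x\ge0,
\]
applied to $\tilde f_\ell$. The sequences $\tilde T_\ell\tilde f_\ell$ and $T_\ell f_\ell$ differ through the two values in \eqref{bdry} and through the terms with $x+Z\ge\ell$. The latter are smaller in norm than any power of $\eps$. So the difference has norm $\Oh(\eps^4)$.

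Consider the smooth part, and let $t=\eps x$. By Taylor's formula and \eqref{Z}, $\tilde T_\ell$ maps it to
\[
\Phi+3\eps^2(\Phi''-t\Phi)+\eps^3\bigl(5\Phi'''+(s-3)\Phi\bigr)+\Oh(\eps^4e^{-t/2}).
\]
Since $\eps_{\ell+1}=\eps(1-\eps^3+\Oh(\eps^6))$, the smooth part of $f_{\ell+1}(x)$ is $\Phi-\eps^3t\Phi'+\Oh(\eps^4e^{-t/2})$. Subtracting $\lambda_\ell$ times this leaves
\[
3\eps^2\mathcal L\Phi+\eps^3(5\Phi'''+t\Phi'-6\Phi)+\Oh(\eps^4e^{-t/2}).
\]
This is $\Oh(\eps^4e^{-t/2})$, by $\mathcal L\Phi_0=0$ and \eqref{Phi1}.

Now consider the boundary layer. The function $\E z^Z$ has value $1$ at $z=-\frac12$, and $z\,\partial_z\E z^Z$ has value $-\frac94$ there. Thus $K$ fixes $(-\frac12)^x$ and maps $x(-\frac12)^x$ to $(x-\frac94)(-\frac12)^x$. It follows that
\[
(\tilde T_\ell\psi_\ell-\lambda_\ell\psi_{\ell+1})(x)=-\Bigl(\frac94b_4+3a_1b_1\Bigr)\eps^3(-\tfrac12)^x+\Oh\bigl(\eps^4(1+x)^22^{-x}\bigr),
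\]
and the first term vanishes by the choice of $b_4$. Altogether the error at $x$ is $\Oh(\eps^4e^{-\eps x/2})$, which has norm $\Oh(\eps^{7/2})$. This proves (b).

For (c), put $f=f_{\ell+1}$. On $x\ge0$ we have
\[
T_\ell^*f-f_\ell=D_\ell(K^*-I)f+(D_\ell-I)f+(f-f_\ell)+r,\qquad \|r\|\le S\eps^3\|f\|.
\]
By the explicit form of $f_\ell$, the last three terms have norm $\Oh(\eps^{3/2})$. Since $\E Z=0$, we have $|\E e^{i\theta Z}-1|=\Oh(|1-e^{i\theta}|^2)$. So Parseval's identity gives $\|(K^*-I)f\|=\Oh(\|\Delta f\|)$, where $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$ on $\mathbb Z$. Now $\Delta f(x)$ vanishes for $x\le-2$. It is $\Oh(\eps)$ for $x\in\{-1,0\}$, and it is $\Oh(\eps^2e^{-\eps x/2}+\eps(1+x)2^{-x})$ for $x\ge1$. Hence $\|\Delta f\|=\Oh(\eps)$, and (c) follows.
\end{proof}

\subsection{A spectral gap}

We need the following standard fact. The operator $-\partial_t^2+t$ on $(0,\infty)$, with the Dirichlet condition at $0$, has the simple eigenvalues $-a_1<-a_2<\cdots$, where the $a_i$ are the zeros of $\Ai$. Its first eigenfunction is $\Phi_0$, and $a_2=-4.087\ldots$. Thus, if $F\in H^1(\mathbb R)$ vanishes on $(-\infty,0]$, has norm one and is orthogonal to $\Phi_0$, then
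\begin{equation}\label{minmax}
\int_0^\infty\bigl(|F'(t)|^2+t|F(t)|^2\bigr)\,dt\ge-a_2>4.
\end{equation}

\begin{lemma}\label{lem-gap}
If $\ell$ is large and $h$ is orthogonal to $f_\ell$, then $\|\lambda_\ell^{-1}T_\ell h\|\le(1-\eps^2)\|h\|$.
\end{lemma}

\begin{proof}
We have $|\lambda_\ell|=1+3a_1\eps^2+\Oh(\eps^3)$ with $3a_1>-7.1$, and the second term of \eqref{T} has operator norm at most $S\eps^3$. So it suffices to prove that $\|KD_\ell h\|\le(1-9\eps^2)\|h\|$, with the norm on the left taken over all of $\mathbb Z$.

Suppose that this fails along a sequence $\ell\to\infty$ for unit vectors $h$ orthogonal to $f_\ell$. Put $g=D_\ell h$. Then
\begin{equation}\label{energy}
\bigl(\|h\|^2-\|g\|^2\bigr)+\bigl(\|g\|^2-\|Kg\|^2\bigr)\le18\eps^2,
\end{equation}
and both brackets are nonnegative. Since $0\le D_\ell\le I$, the first bracket is at least $\|h-g\|^2$, so $\|h-g\|\to0$. Since $(1-a)^{-2}-1\ge2a$ for $0\le a<1$, it is also at least $6\eps^3\sum_x(x+1)|g(x)|^2$. By \eqref{Z} and Parseval's identity, the second bracket equals
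\[
\frac1{2\pi}\int_{-\pi}^{\pi}m(\theta)\,|\hat g(\theta)|^2\,d\theta,\qquad
m(\theta)=\frac{12(1-\cos\theta)}{13-12\cos\theta}.
\]
Here $m(\theta)\sim6\theta^2$ as $\theta\to0$, and $m(\theta)\ge\frac6{25}|1-e^{i\theta}|^2$. In particular, $\|g(\cdot+1)-g\|=\Oh(\eps)$.

Define step functions $F_\ell(t)=\eps^{-1/2}g(\lfloor t/\eps\rfloor)$ on $\mathbb R$. They vanish for $t<0$, and the above bounds give
\[
\|F_\ell\|_2\to1,\qquad \int t|F_\ell(t)|^2dt\le3,\qquad \|F_\ell(\cdot+\delta)-F_\ell\|_2=\Oh(|\delta|+\eps).
\]
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^2(\mathbb R)$ to a function $F$ of norm one. By Lemma~\ref{lem-approx}(a) and $\|h-g\|\to0$, this function is orthogonal to $\Phi_0$ on $(0,\infty)$.

The Fourier transforms satisfy $|\hat F_\ell(\omega)|\le\eps^{1/2}|\hat g(\eps\omega)|$. Hence, for fixed $\Omega$ and large $\ell$, \eqref{energy} yields
\[
6\int_0^\infty t|F_\ell(t)|^2dt+\frac1{2\pi}\int_{-\Omega}^{\Omega}\frac{m(\eps\omega)}{\eps^2}\,|\hat F_\ell(\omega)|^2d\omega\le18.
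\]
Let first $\ell$ and then $\Omega$ tend to infinity. We find that $F\in H^1(\mathbb R)$ and $\int(|F'|^2+t|F|^2)\le3$. This contradicts \eqref{minmax}.
\end{proof}

\subsection{The asymptotic formula}

We now show that every solution of the recurrence follows the approximate one.

\begin{lemma}\label{lem-stab}
There are constants $L_0$ and $C$, depending only on $S$, with the following property. Let $L\ge L_0$, let $v_L$ be square-summable, and let $v_{\ell+1}=\lambda_\ell^{-1}T_\ell v_\ell$ for $\ell\ge L$. Write $v_\ell=c_\ell f_\ell+h_\ell$ with $h_\ell$ orthogonal to $f_\ell$, and put $M=|c_L|+\eps_L^{-3/2}\|h_L\|$. Then $c_\ell$ tends to a limit $c$, and for all $\ell\ge L$,
\[
|c_\ell-c|\le CM\ell^{-1/6},\qquad \|h_\ell\|\le CM\eps_\ell^{3/2}.
\]
Consequently,
\begin{equation}\label{v0}
v_n(0)=\tfrac32\Ai'(a_1)\,\eps_n\bigl(c+\Oh(Mn^{-1/6})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
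By Lemma~\ref{lem-approx}(b),
\[
v_{\ell+1}=c_\ell f_{\ell+1}+c_\ell r_\ell+\lambda_\ell^{-1}T_\ell h_\ell,\qquad\|r_\ell\|=\Oh(\eps^{7/2}).
\]
By Lemma~\ref{lem-approx}(c),
\[
\langle T_\ell h_\ell,f_{\ell+1}\rangle=\langle h_\ell,T_\ell^*f_{\ell+1}-f_\ell\rangle=\Oh(\eps\|h_\ell\|).
\]
Project $v_{\ell+1}$ onto $f_{\ell+1}$ and onto its orthogonal complement. Using $\|f_{\ell+1}\|^2=\Theta(\eps^{-1})$ and Lemma~\ref{lem-gap}, we get
\[
|c_{\ell+1}-c_\ell|=\Oh\bigl(\eps^4|c_\ell|+\eps^2\|h_\ell\|\bigr),\qquad
\|h_{\ell+1}\|\le(1-\eps^2)\|h_\ell\|+\Oh\bigl(\eps^{7/2}|c_\ell|\bigr).
\]

Put $\eta_\ell=\eps_\ell^{-3/2}\|h_\ell\|$. Since $\eps_\ell/\eps_{\ell+1}=1+\Oh(\eps^3)$, there is a constant $B\ge1$ such that, for large $\ell$,
\[
\eta_{\ell+1}\le\Bigl(1-\frac{\eps^2}2\Bigr)\eta_\ell+\frac{\eps^2}{2}B|c_\ell|.
\]
With $M_\ell=\max(|c_\ell|,\eta_\ell/B)$, we therefore have $\eta_{\ell+1}/B\le M_\ell$ and $|c_{\ell+1}-c_\ell|=\Oh(\ell^{-7/6}M_\ell)$. So $M_{\ell+1}\le(1+\Oh(\ell^{-7/6}))M_\ell$, and hence $M_\ell=\Oh(M)$. Both bounds follow. Finally, \eqref{v0} follows from Lemma~\ref{lem-approx}(a) and $|h_n(0)|\le\|h_n\|$.
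\end{proof}

\begin{prop}\label{prop-main}
There is an entire function $\gamma(s)$, positive on $[0,\infty)$, such that, uniformly on compact subsets of $\mathbb C$,
\[
H_n(s)=\bigl(\gamma(s)+\Oh(n^{-1/6})\bigr)\,n!^2\left(\frac{27}4\right)^ne^{3a_1(3n)^{1/3}}\,n^{(s-1)/3}.
\]
\end{prop}

\begin{proof}
Fix a large $L$ and put $\Lambda_n=\prod_{\ell=L}^{n-1}\lambda_\ell$. We have
\[
\log\lambda_\ell=3^{1/3}a_1\ell^{-2/3}+\Bigl(1+\frac s3\Bigr)\ell^{-1}+\Oh(\ell^{-4/3}).
\]
Summing gives
\[
\Lambda_n=\kappa(s)\,e^{3a_1(3n)^{1/3}}\,n^{1+s/3}\bigl(1+\Oh(n^{-1/3})\bigr),
\]
where $\kappa$ is analytic and has no zeros in $|s|\le S$. Apply Lemma~\ref{lem-stab} to $v_\ell=u_\ell/\Lambda_\ell$. Here $M$ is bounded, because the finitely many nonzero entries of $u_L$ are polynomials in $s$. Inserting \eqref{v0} into \eqref{Hu} gives the stated formula on $|s|\le S$, with $\gamma(s)$ a positive constant times $\kappa(s)c$. As $S$ is arbitrary, $\gamma$ is a locally uniform limit of entire functions, and so it is entire.

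It remains to prove that $\gamma(s)>0$ for $s\ge0$. Clearly $\gamma(s)\ge0$. Let $v'_L$ be the restriction of $f_L$ to $0\le x<L$, and let $v'_\ell$ be the solution in Lemma~\ref{lem-stab} that starts from it. The norm of $v'_L-f_L$ is smaller than any power of $1/L$. So $c'_L\to1$ and $M'\to1$ as $L\to\infty$. We may thus choose $L$ so large that the limit $c'$ is at least $1/2$.

By induction in \eqref{rec}, the coefficients of $y^0,\dots,y^{L-1}$ in $G_L$ are all positive. Hence $|v'_L|\le Au_L$ entrywise for some constant $A$. For $s\ge0$ the operators $\lambda_\ell^{-1}T_\ell$ have nonnegative entries, so $|v'_n(0)|\le Av_n(0)$ for all $n\ge L$. By \eqref{v0} we conclude that $c\ge1/(2A)$, and thus $\gamma(s)>0$.
\end{proof}

Theorem~\ref{thm-1} is the case $s=1$ of this proposition.

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Write $\mu=\mu_n$. For real $\theta$, Proposition~\ref{prop-main} gives
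\[
\E e^{i\theta X_n}=\frac{H_n(e^{i\theta})}{H_n(1)}=\Bigl(\frac{\gamma(e^{i\theta})}{\gamma(1)}+\Oh(n^{-1/6})\Bigr)e^{\mu(e^{i\theta}-1)}.
\]
Replacing $\theta$ by $\theta/\sqrt\mu$ and using L\'evy's continuity theorem proves the limit law.

For the second claim we must extract $[s^j]$ from $(\gamma(s)+\Oh(n^{-1/6}))e^{\mu s}$. We use Selberg's argument \cite{Sel}. For $j=0$, put $s=0$. For $j\ge1$, apply Cauchy's formula on the circle of radius $r=j/\mu\le3C$, and write
\[
\gamma(s)=\gamma(r)+\gamma'(r)(s-r)+\Oh(|s-r|^2).
\]
The first term contributes $\gamma(r)\mu^j/j!$. The second contributes zero, by the choice of $r$. The third contributes
\[
\Oh\Bigl(r^{2-j}\int_{-\pi}^{\pi}\theta^2e^{j\cos\theta}d\theta\Bigr)=\Oh\Bigl(\frac{r^2}{j}\cdot\frac{\mu^j}{j!}\Bigr)=\Oh\Bigl(\frac1\mu\cdot\frac{\mu^j}{j!}\Bigr).
\]
The error term $\Oh(n^{-1/6})$ contributes $\Oh(n^{-1/6}\sqrt j\,\mu^j/j!)$. Since $\gamma$ is bounded away from zero on $[0,3C]$, the result follows.
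\end{proof}

\section{Counting Networks with Fewer Reticulation Vertices}\label{sec-few}

In this section we prove the two parts of Theorem~\ref{thm-3}.

\subsection{Few reticulation vertices}

Let $k=o(\sqrt n)$. Here it is convenient to use all $2^k$ skeletons, as in \cite{FGM}, and to place the pointers at random, as in \cite{FSZ}.

\begin{proof}[Proof of Theorem~\ref{thm-3}(a)]
There are $(2n-3)!!$ networks without reticulation vertices, and each of these trees has $2n-1$ edges. A \emph{decorated tree} is such a tree with $2k$ distinct subdivision vertices $g_1,r_1,\dots,g_k,r_k$. The number of decorated trees is
\[
(2n-3)!!\,(2n-1)(2n)\cdots(2n+2k-2)\sim(2n-3)!!\,(2n)^{2k}.
\]
Each hybridization network with $k$ reticulation vertices arises from exactly $2^kk!$ decorated trees by adding the edges $g_ir_i$: one chooses a Motzkin skeleton and numbers the deleted edges. This gives the upper bound.

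For the lower bound, choose a uniformly random tree and $2k$ independent uniformly random edges $e_1,e_1',\dots,e_k,e_k'$ of it. Put $g_i$ on $e_i$ and $r_i$ on $e_i'$. Since $(2n-1)^{2k}\sim(2n)^{2k}$, it suffices to show that adding the edges $g_ir_i$ gives a hybridization network with probability $1-o(1)$.

With probability $1-\Oh(k^2/n)$, the chosen edges are pairwise vertex-disjoint and none of them is the root edge. Assume this, and let $q_i$ be the tail of $e_i'$. Then the sets $\{g_i,q_i,r_i\}$ are disjoint reticulation events, and it only remains to exclude cycles in the event graph.

A cycle yields a cyclic sequence of indices in which, for consecutive indices $i$ and $j$, one of $g_i,q_i$ is a proper ancestor in the subdivided tree of one of $g_j,q_j$. Take a shortest such sequence, of length $d\ge1$. Its indices are distinct. At each index, the vertex that serves as a descendant differs from the one that serves as an ancestor. For $d=1$ this is clear, and for $d\ge2$ the index could otherwise be skipped. So the $d$ ancestor relations involve $2d$ different members of the list of random edges. There are at most $(2k)^d$ such patterns.

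Each relation forces the tail of one random edge to lie on the path from the root to the tail of another. In a tree of height $h$ this has probability at most $2h/(2n-1)$. Given the tree, the probability that one of these patterns occurs is therefore at most
\[
\sum_{d\ge1}\Bigl(\frac{4kh}{2n-1}\Bigr)^d.
\]
The shape of our random tree is distributed like that of a uniform plane binary tree, so $\E h=\Oh(\sqrt n)$ by \cite{FO}. Hence $kh/n\to0$ in probability, which completes the proof.
\end{proof}

\subsection{Linearly many reticulation vertices}

The function $\rho$ is an increasing bijection from $[0,1)$ to $[0,\infty)$. Given $P\in(0,1)$, define $p(t)$ for $0\le t\le1$ by $\rho(p(t))=t\rho(P)$. Then
\[
\int_0^1p(t)\,dt=P-\frac1{\rho(P)}\int_0^P\rho(p)\,dp.
\]
The left side increases continuously and strictly from $0$ to $1$ with $P$. So there is a unique $P$ for which it equals $\alpha$, and we fix this value.

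\begin{proof}[Proof of Theorem~\ref{thm-3}(b)]
Put $Q(p)=\log\frac{(2+p)^2}{2(1-p^2)}$. We will show that
\begin{equation}\label{rate}
\frac1n\log\frac{H_{n,k}}{n!\,n^k}\longrightarrow I:=\int_0^1Q(p(t))\,dt+\alpha\log\frac2{\rho(P)}.
\end{equation}
This suffices. Indeed, $Q'(p)=p\rho'(p)/\rho(p)$, so the derivative of $Q(p(t))$ is $p(t)/t$. Integration by parts shows that the integral in \eqref{rate} is $Q(P)-\alpha$, and Stirling's formula then gives the claim.

We start with the upper bound. In an admissible word, let $x_\ell+1$ be the stack size before the $\ell$th letter from $\{\LB,\LR\}$, and put $x_n=0$. Then $x_1=0$ and $x_\ell\ge0$. If this letter is $\LR$, it has weight at most $\ell$, and $x_{\ell+1}-x_\ell\le2$. If it is $\LB$, it has weight $1/2$, and $x_{\ell+1}-x_\ell\le1$. These letters and the increments determine the word.

Let $p_\ell=p(\ell/n)$ and $z_\ell=(2+p_\ell)/(1+p_\ell)$. As $z_\ell$ decreases, we have $\prod_\ell z_\ell^{x_{\ell+1}-x_\ell}\ge1$. Multiply the weight of each word by this product and by $\zeta^k$, where $\zeta=\rho(P)/(2n)$. Summing freely over all letters and increments, we obtain from Proposition~\ref{prop-words}
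\[
\zeta^k\,\frac{H_{n,k}}{n!}\le\prod_{\ell=1}^{n-1}\frac{\zeta\ell z_\ell^3+z_\ell^2/2}{z_\ell-1}=\prod_{\ell=1}^{n-1}e^{Q(p_\ell)},
\]
where we used $\zeta\ell=\rho(p_\ell)/2$. So the upper limit in \eqref{rate} is at most $I$.

For the lower bound, fix a large integer $m$. Let $\pi_0=\pi_1=0$. For $2\le i<m$, let $\pi_i$ be the mean of $p$ on $[i/m,(i+1)/m]$ plus a common constant, chosen so that $\sum_i\pi_i=m\alpha$. This constant tends to zero with $1/m$, so $\pi_i\in(0,1)$ for $i\ge2$. Choose integers $n_i=n/m+\Oh(1)$ with sum $n-1$. Choose integers $k_i=\pi_in_i+o(n)$ with sum $k$ and with $k_0=k_1=0$.

Consider the words made of $m$ blocks and a final $\LW$, where block $i$ has $k_i$ letters $\LR$, $n_i-k_i$ letters $\LB$ and $n_i+k_i$ letters $\LW$. Each block leaves the stack size unchanged. Every arrangement of a block has a cyclic shift during which the stack size never drops below its initial value $1$. By Stirling's formula, there are thus at least $\exp(n_iE(\pi_i)+o(n))$ arrangements with this property, where
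\[
E(p)=(2+p)\log(2+p)-(1+p)\log(1+p)-p\log p-(1-p)\log(1-p).
\]
At the start of block $i$ we have $w=n_0+\dots+n_{i-1}$. So $w\ge(i-1)n/m-\Oh(1)$ throughout this block, and the resulting words are admissible. Hence the lower limit in \eqref{rate} is at least
\[
\frac1m\sum_{i=0}^{m-1}\bigl(E(\pi_i)-(1-\pi_i)\log2\bigr)+\frac1m\sum_{i=2}^{m-1}\pi_i\log\frac{i-1}{m}.
\]
As $m\to\infty$, dominated convergence shows that this tends to
\[
\int_0^1\bigl(E(p(t))-(1-p(t))\log2+p(t)\log t\bigr)\,dt.
\]
Finally, $t=\rho(p(t))/\rho(P)$ and $E(p)+p\log\rho(p)=Q(p)+\log2$. So the last integral equals $I$.
\end{proof}

\section{Conclusion}\label{sec-con}

We have counted hybridization networks exactly and have determined the first-order asymptotics of their total number. The step that made this possible was to fix an order of construction and to point only at edges that are already waiting. Time-consistency then holds automatically, and the $k$ differentiations of \cite{FGM} have as their analogue a single differentiation that is iterated along with the construction.

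Two questions remain. First, we know $\gamma(s)$ only as a limit, and it would be interesting to have another description of it. Second, our first-order results for $H_{n,k}$ cover $k=o(\sqrt n)$ and $n-k=\Oh(\log n)$. For $k$ proportional to $n$, we have only the exact recurrence and the exponential rate. A first-order formula in that range would call for an analysis of \eqref{rec} with $s$ of order $n$, which the estimates of Section~\ref{sec-all} do not cover.

\appendix
\section{Number of Hybridization Networks for Small $n$}

The table lists the values of $H_{n,k}$ and $H_n$ given by Corollary~\ref{cor-rec}. The column $k=0$ contains the numbers $(2n-3)!!$ of phylogenetic trees.

\begin{center}
\begin{tabular}{c||r|r|r|r|r||r}
$n$ & $k=0$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $H_n$\\
\hline
2 & 1 & & & & & 1\\
3 & 3 & 3 & & & & 6\\
4 & 15 & 54 & 36 & & & 105\\
5 & 105 & 855 & 1890 & 1080 & & 3930\\
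6 & 945 & 14040 & 66960 & 118260 & 61560 & 261765
\end{tabular}
\end{center}

\end{document}
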